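\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Sort}{\mathrm{Sort}}

\title{Recognizing Incomplete Single-Peaked Preferences\\ by Parity and Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incomplete preference profile is possibly single-peaked if its votes can be completed to rankings that are single-peaked on a common axis.
Fitzsimmons and Lackner classified the complexity of recognizing such profiles, and we give a short, self-contained proof of their classification.
For weak orders, we solve a system of equations of the form $x=y$ and $x\ne y$ and run quicksort on the solution. This attains the known running time without PQ-trees or any consecutive ones subroutine.
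For profiles that contain a total order, one exchange argument replaces two algorithms and a long case analysis. It also gives linear time for local weak orders.
\end{abstract}

\section{Introduction}

Many hard voting problems become easy if the candidates can be arranged on an axis along which each voter's preferences first rise and then fall.
Voters, however, often report only part of a ranking.
One then wants to know whether the missing comparisons can be filled in so that such an axis exists.

\citet{FL} determined the complexity of this question for five types of votes, with and without a \emph{guiding vote}, that is, a total order in the profile.
We take this classification (their Theorems~1--6, collected in their Table~1) as their main theorem.
Its central positive case is that of weak orders.
Their proof of this case is a reduction to the consecutive ones problem. The reduction is short, but it leaves the construction of the axis to the intricate PQ-tree algorithm of \citet{BL}.
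Their direct algorithms avoid PQ-trees, but they require a guiding vote or top orders, and their correctness proofs fill an appendix.

We show that graph search and quicksort suffice.
The reason is that, for weak orders, we may forget that an axis has to be transitive.
What remains is a system of parity equations, and quicksort turns any solution, even a cyclic one, into a valid axis.

\subsection{Results}

For $n$ votes over $m$ candidates, we prove the following.
\begin{itemize}
\item Recognition is NP-complete for local weak orders, and for partial orders with a guiding vote (Theorem~\ref{thm:hard}).
\item For weak orders, and hence for top orders, it takes $\bigO(m^2\cdot n)$ time (Theorem~\ref{thm:weak}).
\item For local weak orders with a guiding vote, it takes $\bigO(m\cdot n)$ time (Theorem~\ref{thm:guided}). Fitzsimmons and Lackner have this bound for weak orders, and $\bigO(m^3\cdot n)$ for local weak orders.
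\end{itemize}
These statements imply every entry of the classification.
The only result that we use without proof is the NP-completeness of \textsc{Set Splitting}.
The substantial simplification lies in the two algorithmic theorems.
The original hardness proofs are already short; we merge them and remove their dependence on \textsc{Betweenness} and on a characterization by four-candidate obstructions.

\subsection{Related Work}

The classification combines work of \citet{Lac} and \citet{Fit}, and the link to the consecutive ones problem goes back to \citet{BT}. See \citet{ELP} for a survey.

Both ingredients of our proof for weak orders have appeared before.
\citet{McC} showed that a matrix has the consecutive ones property exactly if its \emph{incompatibility graph}, whose vertices are ordered pairs of columns, is bipartite. Our equations are a sparse version of this graph.
McConnell obtains the criterion from a linear-time partition refinement algorithm. It also follows from Tucker's forbidden submatrix theorem by inspecting five families of matrices \citep{MCS}.
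The second ingredient, Lemma~\ref{lem:sort}, is the construction of a perfect factorizing permutation of a tournament by \citet{MM}. We include its few lines of proof.
Our contribution is to observe that this lemma gives the hard direction of the criterion at once, and that a whole weak order needs only $\bigO(m^2)$ equations. We are not aware of an earlier proof along these lines.

Boolean variables for pairs of candidates are also used by \citet{MF} and in the \textsc{2-SAT} algorithm of \citet{FL}. The latter relies on a guiding vote to make the solution transitive.
Building an axis from the outside in, with the freedom to reverse its unconstrained middle part, is familiar from the algorithms for total orders \citep{DF,ELO}.
The equations of Section~\ref{sec:guided} restate the placement conditions of the Guided Algorithm of \citet{FL}. The additional point is that we select them for each vote separately, before any candidate is placed.

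The profile $\mathcal P$ in Section~\ref{sec:hard} is taken from \citet{FL}. Our second profile has an auxiliary candidate for each triple, in the spirit of the hardness proof for \textsc{Betweenness} \citep{Opa}.

\subsection{Outline of the Paper}

Sections~\ref{sec:prel} and~\ref{sec:sp} contain the definitions and a basic lemma.
Hardness is treated in Section~\ref{sec:hard} and the two algorithms in Section~\ref{sec:algo}.
Section~\ref{sec:other} covers two stricter notions of single-peakedness, and Section~\ref{sec:disc} compares the old and new proofs.

\section{Preliminaries}\label{sec:prel}

A \emph{vote} is a strict partial order $\succ$ on a set $C$ of $m$ candidates, where $a\succ b$ means that $a$ is preferred to $b$. A \emph{profile} is a list of $n$ votes.
An \emph{extension} of a vote is a total order on $C$ that contains it.

A vote is a \emph{local weak order} if there are a \emph{domain} $D\subseteq C$ and \emph{scores} $r\colon D\to\{1,\dots,m\}$ such that
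\[
a\succ b \iff a,b\in D \text{ and } r(a)>r(b).
\]
It is a \emph{weak order} if $D=C$, and a \emph{top order} if in addition only the lowest score may repeat.
In the running time bounds, votes are given by their scores or, equivalently, as ordered lists of indifference classes.

A \emph{parity system} is a list of equations $x=y$ and $x\neq y$ in variables with values in $\{0,1\}$.
Such a system can be solved, or found unsolvable, in linear time: view the equations as edges of a graph, give one variable in each component the value $0$, propagate by graph search, and check all equations.

\section{Single-Peaked Profiles}\label{sec:sp}

An \emph{axis} is a left-to-right arrangement of $C$. We write $a\rhd b$ if $a$ is to the left of $b$.
An \emph{interval} is a possibly empty set of consecutive candidates.

\begin{definition}
A \emph{valley} of a vote on an axis is a triple $(a,b,c)$ such that $b$ lies between $a$ and $c$, while $a\succ b$ and $c\succ b$.
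A total order is \emph{single-peaked} on an axis if it has no valley there.
A profile is \emph{possibly single-peaked} if there is an axis on which each of its votes has a single-peaked extension.
\end{definition}

\textsc{Single-peaked Consistency} is the problem of deciding whether a given profile is possibly single-peaked.
It is in NP, since the axis and the extensions form a certificate.
For local weak orders, we can dispense with extensions by peeling off the ends of the axis, as \citet{FL} do.

\begin{lemma}\label{lem:valley}
A local weak order has a single-peaked extension on an axis if and only if it has no valley on that axis.
\end{lemma}

\begin{proof}
A valley persists in every extension.
If there is no valley, then some end of the axis is preferred to no candidate, since otherwise both ends would be preferred to a candidate of lowest score.
Delete this end, extend the rest by induction, and rank the deleted candidate last.
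It belongs to no valley, because it is not between two candidates and is not preferred to any.
\end{proof}

The condition can be tested in $\bigO(m)$ time: read along the axis, the scores must never rise after they have fallen.

\section{Hardness Results}\label{sec:hard}

\begin{theorem}\label{thm:hard}
\textsc{Single-peaked Consistency} is NP-complete for profiles of local weak orders, and for profiles of partial orders that contain a total order.
\end{theorem}

\begin{proof}
In \textsc{Set Splitting}, we are given a family $Z$ of three-element subsets of $X=\{c_1,\dots,c_q\}$ and ask for a partition of $X$ into two parts, neither of which contains a member of $Z$. This problem is NP-complete \citep{Lov,GJ}.

Add a candidate $z$, and let $G$ be the vote $z\succ c_q\succ\dots\succ c_1$.
We build two profiles, both containing $G$. For each $e=\{c_i,c_j,c_k\}\in Z$ with $i<j<k$,
\begin{itemize}
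\item $\mathcal P$ receives the vote $V_e=\{c_i\succ c_j,\ z\succ c_k\}$;
\item $\mathcal Q$ receives a new candidate $p_e$ and the two votes $p_e\succ c_i\succ c_j$ and $p_e\succ z\succ c_k$.
\end{itemize}
Candidates not mentioned in a vote are incomparable to all others.
Thus $\mathcal P$ contains a total order and $\mathcal Q$ consists of local weak orders.
Three implications show that each profile is possibly single-peaked exactly if $Z$ can be split.

\emph{From a splitting to $\mathcal P$.}
Put the two parts on opposite sides of $z$, with indices increasing towards $z$. Then $G$ is single-peaked.
Consider $V_e$, and assume by symmetry that $c_i\rhd z$.
If also $c_j\rhd z$, then $c_i\rhd c_j\rhd z\rhd c_k$, and we rank all candidates from left to right.
Otherwise we rank $z$ first, then the left side moving outwards, and then the right side moving outwards.
Either way we obtain a single-peaked extension of $V_e$.

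\emph{From $\mathcal P$ to $\mathcal Q$.}
Take an axis for $\mathcal P$, and let $t_e$ be the top candidate of a single-peaked extension of $V_e$. Note that $t_e\notin\{c_j,c_k\}$.
Insert each $p_e$ so that no old candidate separates it from $t_e$.
The only valleys that could arise are $(p_e,c_j,c_i)$ and $(p_e,c_k,z)$, and replacing $p_e$ by $t_e$ would turn either into a valley of that extension. So Lemma~\ref{lem:valley} applies.

\emph{From $\mathcal Q$ to a splitting.}
Take an axis for $\mathcal Q$ and partition $X$ by the two sides of $z$.
If some $e$ lies on one side, say the left, then $G$ forces $c_i\rhd c_j\rhd c_k\rhd z$.
The two votes for $e$ now force $p_e\rhd c_j$ and $c_k\rhd p_e$, a contradiction.
\end{proof}

\section{Algorithms}\label{sec:algo}

By Lemma~\ref{lem:valley}, our task in this section is to find an axis on which no vote has a valley.

\subsection{The Quicksort Approach}\label{sec:weak}

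Fix a weak order and a candidate $t$ of highest score. For each candidate $b$, let $U_b=\{a : a\succ b\}$.
The vote has no valley exactly if each $U_b$ lies on one side of $b$.
Comparing scores shows that, for all candidates $b$ and $d$,
\begin{equation}\label{eq:U}
b\notin U_b,\qquad
U_b\ne\emptyset\ \Rightarrow\ t\in U_b,\qquad
d\notin U_b\ \Rightarrow\ U_b\subseteq U_d .
\end{equation}

\begin{construction}\label{con:pairs}
Given a profile of weak orders, take a variable $x_{ab}$ for each ordered pair of distinct candidates, and require $x_{ab}\neq x_{ba}$.
For each vote, with its own $t$ and $U_b$, add the equations
\[
x_{ab}=x_{tb}\qquad\text{for all } b\in C \text{ and } a\in U_b .
\]
\end{construction}

Given a solution, write $a\to b$ if $x_{ab}=1$.
This defines a \emph{tournament}: exactly one of $a\to b$ and $b\to a$ holds for $a\ne b$.
It may have cycles, but we run quicksort on it regardless.
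Let $\Sort(\emptyset)$ be the empty list. For nonempty $Y\subseteq C$, pick any pivot $p\in Y$ and set
\[
\Sort(Y)=\Sort(L),\ p,\ \Sort(R),
\quad\text{where } L=\{a\in Y: a\to p\},\ R=\{a\in Y: p\to a\}.
\]

\begin{example}
Consider the votes $\langle a\sim b\succ c\succ d\sim e\rangle$ and $\langle b\sim c\succ a\succ d\sim e\rangle$, where $\sim$ denotes a tie.
One solution has the arcs $a\to b\to c$ and $a\to c$, together with the cycles $\{a,b,c\}\to d\to e\to\{a,b,c\}$.
With first pivot $b$, quicksort returns $e\rhd a\rhd b\rhd c\rhd d$, on which neither vote has a valley.
An arbitrary Hamiltonian path would not do, as $a\to d\to e\to b\to c$ shows.
\end{example}

A set $S\subseteq Y$ is a \emph{module} of $Y$ if each $d\in Y\setminus S$ has arcs to all of $S$ or arcs from all of $S$.

\begin{lemma}[cf.\ \citealp{MM}]\label{lem:sort}
The list $\Sort(Y)$ is a directed path, and every module of $Y$ is an interval of it.
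\end{lemma}

\begin{proof}
We use induction on $|Y|$. The paths $\Sort(L)$ and $\Sort(R)$ are joined into a path by $p$.
A module $S$ with $p\notin S$ is contained in $L$ or in $R$, and so it is an interval by induction.
Now let $p\in S$. Each $d\in L\setminus S$ has an arc to $p$, and hence to all of $S$.
Therefore the path $\Sort(L)$ cannot leave $S$ once it has entered it, and $S\cap L$ is a final segment of $\Sort(L)$.
Symmetrically, $S\cap R$ is an initial segment of $\Sort(R)$.
\end{proof}

\begin{theorem}\label{thm:weak}
For profiles of weak orders, \textsc{Single-peaked Consistency} can be decided, and an axis found if one exists, in $\bigO(m^2\cdot n)$ time.
\end{theorem}

\begin{proof}
Solve the parity system of Construction~\ref{con:pairs}. Reject if it has no solution, and otherwise output $\Sort(C)$.
There are $\bigO(m^2\cdot n)$ equations, and quicksort takes $\bigO(m^2)$ time.

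An axis without valleys gives a solution: let $x_{ab}=1$ if and only if $a\rhd b$. Indeed, if $a\in U_b$, then $t\in U_b$, so $a$ and $t$ lie on the same side of $b$.

Conversely, take any solution, any vote and any candidate $b$.
If $d\notin U_b$, then $U_b\subseteq U_d$, so $x_{ad}=x_{td}$ for all $a\in U_b$.
Thus $U_b$ is a module, and by Lemma~\ref{lem:sort} it is an interval of $\Sort(C)$.
As it does not contain $b$, it lies on one side of $b$.
\end{proof}

\subsection{A Guided Parity Algorithm}\label{sec:guided}

\begin{theorem}\label{thm:guided}
For profiles of local weak orders that contain a total order, \textsc{Single-peaked Consistency} can be decided, and an axis found if one exists, in $\bigO(m\cdot n)$ time.
\end{theorem}

Name the candidates $1,\dots,m$ so that the total order is $m\succ\dots\succ1$, and call an axis \emph{guided} if this vote has no valley on it.
This means that each $j<m$ is left of all larger candidates ($s_j=0$) or right of all of them ($s_j=1$).
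Filling the positions from the outside in, we identify the guided axes with the vectors $s\in\{0,1\}^{m-1}$. Every set $\{j,\dots,m\}$ is an interval of such an axis.

Among candidates $i<j<k$, the middle one on the axis is $j$ if $s_i=s_j$, and $k$ otherwise.
So if a vote $V$ has no valley on $s$, then
\begin{align}
s_i&\neq s_j &&\text{whenever } i\succ j \text{ and } k\succ j, \label{eq:ne}\\
s_i&= s_j &&\text{whenever } i\succ k \text{ and } j\succ k. \label{eq:eq}
\end{align}
We call these, over all $i<j$ and $k>j$, the \emph{equations of $V$ at $j$}.
For each $V$ and $j$ we keep just one of them, chosen arbitrarily, if there are any.

\begin{lemma}\label{lem:one}
If a local weak order $V$ has no valley on some guided axis, then it has no valley on any guided axis $s$ that satisfies the equations kept for $V$.
\end{lemma}

\begin{proof}
Among the guided axes on which $V$ has no valley, let $s'$ be one whose vector shares the longest prefix with $s$. Suppose that $s'\ne s$, and let $j$ be the first index at which they differ.
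Then $V$ has no equation at $j$, since both vectors would satisfy the one that was kept.
Also, $j$ is in the domain of $V$, since otherwise we could flip $s'_j$, which preserves the order of all other candidates.

Reverse the interval $\{j,\dots,m\}$ of the axis $s'$. This lengthens the common prefix, so it creates a valley.
Reversing an interval changes the middle of a triple only if exactly two of its members are in the interval, and the third member is then never the middle.
Hence there are $i<j$ and $u,v\ge j$ with $i\succ v$ and $u\succ v$.
If $j\succ v$, then \eqref{eq:eq} applies with $k=v$.
Otherwise $r(j)\le r(v)$, so $i\succ j$ and $u\succ j$, and \eqref{eq:ne} applies with $k=u$.
In both cases $V$ has an equation at $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guided}]
Solve the parity system of the at most $m\cdot n$ kept equations.
Accept if a solution is found and no vote has a valley on it.
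If the profile is possibly single-peaked, then its axis is guided and solves the system, and by Lemma~\ref{lem:one} every solution passes the test. So the algorithm is correct.

To find an equation of $V$ at $j$, it suffices to try one $i<j$ of highest score, together with one $k>j$ of highest score for \eqref{eq:ne} and one of lowest score for \eqref{eq:eq}, all within the domain of $V$.
A forward and a backward scan provide these candidates for all $j$ in $\bigO(m)$ time per vote.
Solving the system and testing for valleys also take $\bigO(m\cdot n)$ time.
\end{proof}

\section{Other Single-Peaked Concepts for Weak Orders}\label{sec:other}

A weak order is \emph{single-plateaued} on an axis if its scores strictly increase, then stay at their maximum, and then strictly decrease (the first and last parts may be empty).
It is \emph{Black single-peaked} if, in addition, only one candidate has the highest score.
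The quicksort approach also gives Theorems~7 and~8 of \citet{FL}.

\begin{corollary}
One can decide in $\bigO(m^2\cdot n)$ time whether the votes of a profile of weak orders are single-plateaued on a common axis. The same holds for Black single-peakedness.
\end{corollary}

\begin{proof}
Redefine $U_b$ to be empty if $b$ has highest score, and $\{a\ne b: r(a)\ge r(b)\}$ otherwise.
A vote is single-plateaued exactly if, moving away from $t$, each $b$ below the highest score is followed only by scores lower than $r(b)$. This says that each $U_b$ lies on one side of $b$.
The properties \eqref{eq:U} still hold, and the proof of Theorem~\ref{thm:weak} uses nothing else about these sets.
For Black single-peakedness, also check that each vote has a unique top candidate.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

Table~\ref{tab:results} shows how the three theorems cover the classification.
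Lemma~\ref{lem:sort} and a graph search take the place of both the PQ-tree algorithm and the Unguided Algorithm for top orders.
Lemma~\ref{lem:one} takes the place of both the case analysis for the Guided Algorithm and the separate \textsc{2-SAT} argument.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Votes & general & with a guiding vote\\
\midrule
Partial orders & NP-complete (Thm.~\ref{thm:hard}) & NP-complete (Thm.~\ref{thm:hard})\\
Local weak orders & NP-complete (Thm.~\ref{thm:hard}) & $\bigO(m\cdot n)$ (Thm.~\ref{thm:guided})$^*$\\
Weak orders, top orders & $\bigO(m^2\cdot n)$ (Thm.~\ref{thm:weak}) & $\bigO(m\cdot n)$ (Thm.~\ref{thm:guided})\\
Total orders & $\bigO(m\cdot n)$ (Thm.~\ref{thm:guided}) & $\bigO(m\cdot n)$ (Thm.~\ref{thm:guided})\\
\bottomrule
\end{tabular}
\caption{The classification. The starred entry is $\bigO(m^3\cdot n)$ in \citet{FL}.}
\label{tab:results}
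\end{table}

PQ-trees retain one advantage: they represent all valid axes compactly, whereas our algorithms return a single axis.
A natural next question is whether an equally simple argument yields $\bigO(m\cdot n)$ time for weak orders without a guiding vote.

\begin{thebibliography}{99}

\bibitem[Bartholdi and Trick(1986)]{BT}
Bartholdi, J., \& Trick, M. (1986). Stable matching with preferences derived from a psychological model. \emph{Operations Research Letters, 5}(4), 165--169.

\bibitem[Booth and Lueker(1976)]{BL}
Booth, K., \& Lueker, G. (1976). Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{Journal of Computer and System Sciences, 13}(3), 335--379.

\bibitem[Doignon and Falmagne(1994)]{DF}
Doignon, J.-P., \& Falmagne, J.-C. (1994). A polynomial time algorithm for unidimensional unfolding representations. \emph{Journal of Algorithms, 16}(2), 218--233.

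\bibitem[Elkind et~al.(2022)]{ELP}
Elkind, E., Lackner, M., \& Peters, D. (2022). Preference restrictions in computational social choice: A survey. arXiv:2205.09092, revised 2025.

\bibitem[Escoffier et~al.(2008)]{ELO}
Escoffier, B., Lang, J., \& \"Ozt\"urk, M. (2008). Single-peaked consistency and its complexity. In \emph{Proceedings of ECAI 2008}, 366--370.

\bibitem[Fitzsimmons(2015)]{Fit}
Fitzsimmons, Z. (2015). Single-peaked consistency for weak orders is easy. In \emph{Proceedings of TARK 2015}, EPTCS 215, 127--140.

\bibitem[Fitzsimmons and Lackner(2020)]{FL}
Fitzsimmons, Z., \& Lackner, M. (2020). Incomplete preferences in single-peaked electorates. \emph{Journal of Artificial Intelligence Research, 67}, 797--833. arXiv:1907.00752.

\bibitem[Garey and Johnson(1979)]{GJ}
Garey, M., \& Johnson, D. (1979). \emph{Computers and Intractability}. W.~H. Freeman.

\bibitem[Lackner(2014)]{Lac}
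Lackner, M. (2014). Incomplete preferences in single-peaked electorates. In \emph{Proceedings of AAAI 2014}, 742--748.

\bibitem[Lov\'asz(1973)]{Lov}
Lov\'asz, L. (1973). Coverings and colorings of hypergraphs. In \emph{Proceedings of the 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 3--12.

\bibitem[Magiera and Faliszewski(2019)]{MF}
Magiera, K., \& Faliszewski, P. (2019). Recognizing top-monotonic preference profiles in polynomial time. \emph{Journal of Artificial Intelligence Research, 66}, 57--84.

\bibitem[Malekesmaeili et~al.(2011)]{MCS}
Malekesmaeili, M., Chauve, C., \& Stephen, T. (2011). A tight bound on the length of odd cycles in the incompatibility graph of a non-C1P matrix. arXiv:1109.0562.

\bibitem[McConnell(2004)]{McC}
McConnell, R. (2004). A certifying algorithm for the consecutive-ones property. In \emph{Proceedings of SODA 2004}, 768--777.

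\bibitem[McConnell and de~Montgolfier(2005)]{MM}
McConnell, R., \& de~Montgolfier, F. (2005). Linear-time modular decomposition of directed graphs. \emph{Discrete Applied Mathematics, 145}(2).

\bibitem[Opatrny(1979)]{Opa}
Opatrny, J. (1979). Total ordering problem. \emph{SIAM Journal on Computing, 8}(1), 111--114.

\end{thebibliography}

\end{document}
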